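\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Asymptotically Optimal Linear Programming Bounds for Riesz and Gauss Energies in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in high dimensions every configuration of density one in $\R^d$ has energy at least $\int_{|x|>r}p(|x|)\,dx$, where $r=(1/\pi+o(1))\sqrt d$, simultaneously for all potentials $p$ that are completely monotone in the squared distance. We also show that linear programming cannot lower the constant $1/\pi$. For the constant $C_{s,d}$ of the Poppy-seed bagel theorem, this improves the bound of Hardin, Michaels and Saff by the factor $(\sqrt{\pi e/8}-o(1))^{s-d}$, uniformly in $s>d$. For the potential $\exp(-\alpha|x-y|^2)$, it determines the asymptotic minimal energy for all $\alpha<\pi^2/2$, extending the range $\alpha<4\pi/e$ of Cohn and de Courcy-Ireland. Finally, we show that the Hardin--Michaels--Saff inequality is strict in every dimension $d\ge2$.
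\end{abstract}

\section{Introduction}

Point configurations of least energy serve as models of matter and as discretizations of manifolds, and for steep potentials they approach best packings. Their energy is rarely known exactly, and the most effective general lower bounds come from linear programming. In this paper we find what that method yields in high dimensions in two settings: hypersingular Riesz energy on rectifiable sets, and the energy of infinite configurations of given density.

The Riesz $s$-energy of a finite set $X$ and the minimal $N$-point energy of a compact set $A$ are
\[
E_s(X):=\sum_{x,y\in X,\ x\ne y}|x-y|^{-s},\qquad
\mathcal E_s(A,N):=\inf_{X\subset A,\ \#X=N}E_s(X).
\]
We call $A$ \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. Let $\mathcal H_d$ be Hausdorff measure, normalized to agree with volume in $\R^d$. Let $\B(r)\subset\R^d$ be the closed ball of radius $r$ about $0$, and let $\kappa_d:=2\pi^{d/2}/\Gamma(d/2)$ be the area of $\mathbb S^{d-1}$. For $s>d$, one constant governs the minimal energy of all such sets.

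\begin{theorem}[Poppy-seed bagel theorem \cite{HS,BHS08}]\label{poppy}
For $s>d$ there is a constant $C_{s,d}\in(0,\infty)$ such that every compact $d$-rectifiable set $A$ with $\mathcal H_d(A)>0$ satisfies
\[
\lim_{N\to\infty}N^{-1-s/d}\,\mathcal E_s(A,N)=C_{s,d}\,\mathcal H_d(A)^{-s/d}.
\]
\end{theorem}

One has $C_{s,1}=2\zeta(s)$. The values for $d=8,24$ follow from the universal optimality of the $E_8$ and Leech lattices \cite{CKMRV}, and the value for $d=2$ from a recent preprint on the triangular lattice \cite{OAI2}. In general dimensions, the strongest estimate we know of that covers all $s>d$ is the following one, which superseded the bound of \cite{BHS12}. Let $z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2}$, and put
\[
\gamma_d:=2\sqrt\pi\,\Gamma(1+d/2)^{1/d},\qquad y_i:=\frac{z_i}{\gamma_d},\qquad
\omega_i:=\frac{2\kappa_d\,z_i^{d-2}}{\gamma_d^{d}\,J_{d/2+1}(z_i)^2}.
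\]

\begin{theorem}[Hardin, Michaels and Saff \cite{HMS}; see also \cite{CdCI}]\label{hms}
For $s>d$,
\[
C_{s,d}\ge A_{s,d}:=\sum_{i=1}^\infty\omega_i\,y_i^{-s}.
\]
\end{theorem}

(The duplication formula for $\Gamma$ turns the expression in \cite{HMS} into this one.) As $s\to\infty$, Theorem~\ref{hms} reduces to Levenshtein's bound on the sphere packing density. Better packing bounds are known. In particular, OpenAI \cite[Chapter 1]{OAI1} proved that the Cohn--Elkies bound equals $(\sqrt{e/2\pi}+o(1))^d$, as conjectured in \cite{ACHLT}. At density one this corresponds to a minimal distance of $(1/\pi+o(1))\sqrt d$. A packing bound, however, concerns only nearest neighbors, and does not by itself control the exponentially many pairs per point that contribute to the energy. Our main result carries the gain over to every $s>d$. Set
\[
r_d^+:=\frac{\sqrt d}{\pi}\Big(1+60\Big(\frac{\log d}{d}\Big)^{1/3}\Big),\qquad
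r_d^-:=\frac{\sqrt d}{\pi}\Big(1-\frac{2\log d}{d^{2/3}}\Big).
\]

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that for all $d\ge d_0$ and all $s>d$,
\[
C_{s,d}\ge B_{s,d}:=\frac{\kappa_d}{s-d}\,(r_d^+)^{d-s}.
\]
Moreover, with an error $o(1)$ that depends only on $d$ and tends to $0$ as $d\to\infty$,
\[
B_{s,d}\ge\big(\sqrt{\pi e/8}-o(1)\big)^{s-d}A_{s,d},\qquad \sqrt{\pi e/8}=1.033\ldots.
\]
\end{theorem}

We have not computed $d_0$, and the value that our estimates would give is very large. In the remaining dimensions we prove only a qualitative improvement.

\begin{proposition}\label{strict}
For every $d\ge2$ and every $s>d$ we have $C_{s,d}>A_{s,d}$.
\end{proposition}

Theorem~\ref{main} is a special case of a bound for infinite configurations.

\begin{definition}
A locally finite set $\mathcal C\subset\R^d$ has \emph{density} $\rho$ if $\#(\mathcal C\cap\B(t))/\vol\B(t)\to\rho$ as $t\to\infty$. Its \emph{lower $p$-energy}, for $p:(0,\infty)\to[0,\infty)$, is
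\[
E_p(\mathcal C):=\liminf_{t\to\infty}\frac1{\#(\mathcal C\cap\B(t))}\sum_{x,y\in\mathcal C\cap\B(t),\ x\ne y}p(|x-y|).
\]
\end{definition}

\begin{definition}
Write $\widehat F(y):=\int F(x)e^{-2\pi i\langle x,y\rangle}dx$. An \emph{auxiliary function} for $p$ is a continuous, integrable $F:\R^d\to\R$ such that $\widehat F\ge0$ and $F(x)\le p(|x|)$ for $x\neq0$. The \emph{linear programming bound} is
\[
\LP_d(p,\rho):=\sup\big\{\rho\widehat F(0)-F(0): F\text{ is an auxiliary function for }p\big\}.
\]
\end{definition}

Every $\mathcal C$ of density $\rho>0$ satisfies $E_p(\mathcal C)\ge\LP_d(p,\rho)$; see Section~\ref{secLP}. We say that $p$ is \emph{completely monotone in the squared distance} if $p(r)=\int_{[0,\infty)}e^{-\alpha r^2}d\mu(\alpha)$ for a positive measure $\mu$. This class contains the Gaussians and all Riesz potentials.

\begin{theorem}\label{universal}
There is an absolute constant $d_0$ such that the following hold for all $d\ge d_0$ and $\rho>0$.

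{\rm(i)} If $p$ is completely monotone in the squared distance, then
\[
\LP_d(p,\rho)\ge\rho\int_{|x|>\rho^{-1/d}r_d^+}p(|x|)\,dx .
\]

{\rm(ii)} For every Borel function $p\ge0$,
\[
\LP_d(p,\rho)\le\Big(1+\frac1d\Big)\rho\int_{|x|>\rho^{-1/d}r_d^-}p(|x|)\,dx .
\]
\end{theorem}

By (ii), no choice of auxiliary functions can increase the constant $\sqrt{\pi e/8}$ in Theorem~\ref{main}.

Cohn and de Courcy-Ireland \cite{CdCI} proved that the minimal energy for the potential $e^{-\alpha r^2}$ is $(\rho+o(1))(\pi/\alpha)^{d/2}$ when $\alpha<4\pi/e=4.62\ldots$, and that this fails when $\alpha>\pi e$. They left the interval between these values open. We settle the part below $\pi^2/2=4.93\ldots$, which is as far as linear programming can reach.

\begin{corollary}\label{gauss}
Fix $\alpha,\rho>0$, let $p(r)=e^{-\alpha r^2}$, and let $d\to\infty$.

{\rm(i)} If $\alpha<\pi^2/2$, then for some $c>0$ the infimum of $E_p(\mathcal C)$ over configurations of density $\rho$ is $\rho(\pi/\alpha)^{d/2}(1+O(e^{-cd}))$.

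{\rm(ii)} If $\alpha\ge\pi^2/2$, then $\LP_d(p,\rho)^{1/d}\to\sqrt{2e/\pi}\,e^{-\alpha/\pi^2}$. For $\alpha>\pi^2/2$ this limit is smaller than $\sqrt{\pi/\alpha}$.
\end{corollary}

Our method builds on \cite[Chapter 1]{OAI1}. From there we take the idea of multiplying the Mellin transform of a Gaussian by a symmetric factor, the limiting form of that factor (which produces $1/\pi$ through Wallis' product), and the use of saddle points to determine signs. The proof of Theorem~\ref{universal}(ii) is a quantitative variant of the mass concentration argument of that work. The main new step is an exact choice of the factor, for which \emph{every Gaussian is a log-concave mixture of dilates of one self-dual function}. We obtain auxiliary functions by cutting this mixture in two. No result of \cite{OAI1} is assumed in the proofs.

Section~\ref{secLP} collects the facts about linear programming that we use. Section~\ref{secproofs} contains the proofs, and Section~\ref{secnum} compares the new bounds numerically with the earlier ones.

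\section{Linear Programming Bounds}\label{secLP}

We identify radial functions on $\R^d$ with functions of $r=|x|$, and write $G_\alpha(r):=e^{-\alpha r^2}$, so that $\widehat G_\alpha(0)=(\pi/\alpha)^{d/2}$. If $F$ is an auxiliary function, then $\widehat F$ is integrable and $F(0)=\|\widehat F\|_1$. The basic inequality is due to Cohn and Kumar \cite{CK}. We repeat the argument of \cite[Proposition 2.2]{CdCI}, since we need it for sequences of finite sets.

\begin{proposition}\label{LPprop}
Let $X_j\subset\B(t_j)$ be finite sets with $t_j\to\infty$ and $\#X_j/\vol\B(t_j)\to\rho>0$. Every auxiliary function $F$ satisfies
\[
\liminf_{j\to\infty}\frac1{\#X_j}\sum_{x,y\in X_j,\ x\ne y}F(x-y)\ge\rho\widehat F(0)-F(0).
\]
\end{proposition}

\begin{proof}
Let $B_j:=\B(t_j+\sqrt{t_j})$. Since $\widehat F\ge0$, the signed measure $\sum_{x\in X_j}\delta_x-\rho\mathbf 1_{B_j}dx$ has nonnegative $F$-energy. That is,
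\[
\sum_{x,y\in X_j}F(x-y)\ge2\rho\sum_{x\in X_j}\int_{B_j}F(x-y)\,dy-\rho^2\int_{B_j}\int_{B_j}F(x-y)\,dx\,dy.
\]
The right side is $\#X_j(\rho\widehat F(0)+o(1))$, and the diagonal terms on the left contribute $\#X_jF(0)$.
\end{proof}

In particular $E_p(\mathcal C)\ge\LP_d(p,\rho)$. Next let $X_N$ be an $N$-point set of minimal $s$-energy in the ball of volume $N$. Theorem~\ref{poppy} and scaling give $E_s(X_N)/N\to C_{s,d}$, so
\begin{equation}\label{CLP}
C_{s,d}\ge\LP_d(r^{-s},1),\qquad s>d.
\end{equation}
Scaling also gives $\LP_d(p,\rho)=\LP_d(p(\rho^{-1/d}\,\cdot),1)$.

The auxiliary functions behind Theorem~\ref{hms} are needed only for Proposition~\ref{strict}.

\begin{theorem}[{\cite[Sections 4--6]{CdCI}}]\label{bessel}
Let $\alpha>0$, and let $H_k$ be the polynomial of degree less than $2k$ that matches the value and first derivative of $t\mapsto e^{-\alpha t}$ at $y_1^2,\dots,y_k^2$. Then $F_\alpha(x):=\lim_{k\to\infty}H_k(|x|^2)$ exists and is an auxiliary function for $G_\alpha$, and
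\[
\widehat F_\alpha(0)-F_\alpha(0)=\sum_{i=1}^\infty\omega_ie^{-\alpha y_i^2}.
\]
\end{theorem}

\section{Proofs of Theorems \ref{main}, \ref{universal}, Corollary \ref{gauss}, and Proposition \ref{strict}}\label{secproofs}

Except in the proof of Proposition~\ref{strict}, we assume that $d$ exceeds a suitable absolute constant. Implied constants in the lemmas and in the proof of Theorem~\ref{universal} are absolute.

Let $M_0(z):=\frac12\pi^{-z/2}\Gamma(z/2)$ be the Mellin transform of $G_\pi$, and put
\[
\varphi(a):=\frac1{a(1-e^{-2a})},\qquad\text{so that}\qquad \frac12\le a^2\varphi(a)\le\frac12+a\quad(a>0).
\]
The series for the trigamma function gives $(\log M_0)''(z)=\int_0^\infty a^2\varphi(a)e^{-za}da$. Given $\beta\in[0,d/2]$, let $T:=d+\beta$ and $n:=d/2+\beta$, and define
\begin{equation}\label{hdef}
h(z):=\int_0^\infty\Big(\cosh\big((z-\tfrac d2)a\big)-\cosh\tfrac{da}2\Big)\frac{e^{-Ta}}{\cosh na}\,\varphi(a)\,da .
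\end{equation}
This function is holomorphic for $|\re z-d/2|<T+n$ and convex on the real axis. It satisfies $h(d-z)=h(z)$ and $h(0)=h(d)=0$. Set
\[
M(z):=M_0(z)e^{-h(z)},\qquad L:=\log M,\qquad \varrho:=\sqrt{d/2\pi}\;e^{-h'(d)}.
\]
Then $M(d)=1/\kappa_d$, and $L'(d)=\log\varrho+O(1/d)$ by Stirling's formula.

\begin{lemma}\label{lemM}
We have
\begin{equation}\label{wallis}
-\frac\beta d\le h'(d)-\frac12\log\frac\pi2\le\frac1d ,
\end{equation}
and $|M(T+it)|=M(T)$ for real $t$. If $4\le u\le T$ and $w:=\min(u,T-u)$, then
\begin{gather}
|M(u+it)|\le M(u)\Big(1+\frac{t^2}{4u^2}\Big)^{-w/4},\label{decay}\\
\frac w{8u^2}\le L''(u)\le\frac{2w}{u^2},\qquad |L'''(u+it)|\le\frac2{u^2}.\label{derivs}
\end{gather}
\end{lemma}

\begin{proof}
Frullani's integral and Wallis' product give
\[
\int_0^\infty e^{-da}\tanh\frac{da}2\,\frac{da}a=\sum_{k\ge0}(-1)^k\log\frac{k+2}{k+1}=\log\frac\pi2 .
\]
Now $h'(d)=\int_0^\infty a\varphi(a)e^{-Ta}\sinh(da/2)/\cosh(na)\,da$. The ratio of $e^{-Ta}/\cosh na$ to $e^{-da}/\cosh(da/2)$ lies between $1-2\beta a$ and $1$. With the bounds on $\varphi$, this proves \eqref{wallis}.

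Put $Q_z(a):=e^{-za}-e^{-Ta}\cosh((z-d/2)a)/\cosh na$. Then $L''(z)=\int_0^\infty a^2\varphi\,Q_z\,da$. Taking real parts and integrating twice in $t$, we get
\[
L(u)-\re L(u+it)=\int_0^\infty(1-\cos ta)\,\varphi(a)Q_u(a)\,da .
\]
Since $Q_T=0$, we have $|M(T+it)|=M(T)$. For $0<u\le T$, the quotient of hyperbolic cosines in $Q_u$ lies in $[e^{-(T-u)a},1]$. Hence
\[
a\int_u^{u+w}e^{-va}dv\le Q_u(a)\le e^{-ua}\min\big(1,2(T-u)a\big).
\]
These inequalities and the bounds on $\varphi$ give the estimates for $L''(u)$. They also give
\[
L(u)-\re L(u+it)\ge\frac14\int_u^{u+w}\log\Big(1+\frac{t^2}{v^2}\Big)dv,
\]
which implies \eqref{decay}. Finally, $|\sinh(x+iy)|\le\cosh x$ gives $|L'''(u+it)|\le2\int_0^\infty a^3\varphi(a)e^{-ua}da\le2/u^2$.
\end{proof}

Until the end of the proof of Theorem~\ref{universal}(i), we let $b$ be the least real number such that $b\ge10(d^2\log d)^{1/3}$ and $d/2+3b\in\mathbb Z$. We take
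\[
\beta:=3b,\qquad\epsilon:=b/d,\qquad R:=e^{L'(d+2b)},\qquad m:=M(d+b).
\]
Thus $n$ is an integer and $\epsilon\sim10(\log d/d)^{1/3}$. By Lemma~\ref{lemM},
\begin{equation}\label{radii}
e^{-1/d}\le\frac{\pi\varrho}{\sqrt d}\le e^{3\epsilon},\qquad R=\varrho\,e^{O(\epsilon^2)}.
\end{equation}
Define the real function
\[
f(r):=\frac1{2\pi i}\int_{\re z=u}M(z)r^{-z}dz,\qquad r>0,\quad 8\le u\le T-8 .
\]
By \eqref{decay}, the integral does not depend on $u$, the function $f$ is $C^1$ on $(0,\infty)$, and
\begin{equation}\label{fpoint}
|f(r)|\le d\,M(u)\,r^{-u},\qquad 8\le u\le T-8.
\end{equation}
Consequently $(1+|x|^2)f(x)$ is integrable on $\R^d$, and $\int_0^\infty f(r)r^{z-1}dr=M(z)$ for $8<\re z<T-8$.

\begin{lemma}\label{lemf}
The function $f$ extends continuously to $\R^d$, with $\widehat f=f$ and $f(0)=1$. It is positive and decreasing on $[0,R]$, and
\begin{equation}\label{tail}
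|f(r)|\le d^{-49}\,m\,r^{-d-b}(R/r)^b,\qquad r\ge R .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Self-duality.} For $t>0$,
\[
\theta(t):=\int_{\R^d}f\,G_{\pi t}\,dx=\frac{\kappa_d}{2\pi i}\int_{\re z=d/2}M_0(z)M_0(d-z)e^{-h(z)}t^{(z-d)/2}dz .
\]
The substitution $z\mapsto d-z$ shows that $\theta(t)=t^{-d/2}\theta(1/t)$, and the right side equals $\int\widehat f\,G_{\pi t}\,dx$. By uniqueness for the Laplace transform, $f=\widehat f$ away from $0$. So $f$ extends continuously, with $f(0)=\int f\,dx=\kappa_dM(d)=1$.

\emph{The tail.} On $[d+b,d+2b]$ we have $L''\ge b/(10d^2)$. Taylor's formula at $d+2b$ gives
\[
M(d+2b)R^{-b}\le m\,e^{-b^3/(20d^2)}\le d^{-50}m .
\]
Now \eqref{tail} follows from \eqref{fpoint} with $u=d+2b$.

\emph{Signs away from the origin.} Let $u_0\ge8$ be an absolute constant to be chosen, and let $u_0\le u\le d+2b$. Put $r=e^{L'(u)}$, $V=L''(u)$ and $\Lambda=w^3/u^2$, with $w$ as in Lemma~\ref{lemM}. Then $w\ge8$ and $w\ge\Lambda\ge\min(u_0,b^3/4d^2)$. For $j=0,1$,
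\[
\Big(-r\frac{\mathrm d}{\mathrm dr}\Big)^jf(r)=\frac{u^jM(u)r^{-u}}{2\pi\sqrt V}\int_\R\Big(1+\frac{i\tau}{u\sqrt V}\Big)^je^{S(\tau)}d\tau,
\]
where $S(\tau):=L(u+i\tau/\sqrt V)-L(u)-i\tau L'(u)/\sqrt V$. By \eqref{derivs}, we have $u^2V\ge w/8$ and $S(\tau)=-\tau^2/2+O(|\tau|^3\Lambda^{-1/2})$. By \eqref{decay} and \eqref{derivs}, the modulus of the integrand is at most
\[
(1+|\tau|)\Big(1+\frac{\tau^2}{8w}\Big)^{-w/4}\le(1+|\tau|)\Big(1+\frac{\tau^2}{64}\Big)^{-2}.
\]
Hence the integral, which is real, tends to $\sqrt{2\pi}$ as $\Lambda\to\infty$, uniformly in the other parameters. Fix $u_0$ so large that it is positive whenever $\Lambda\ge u_0$; for large $d$ this covers all the values of $u$ above. Since $|h'(u_0)|\le h'(d)\le1$, the number $e^{L'(u_0)}$ is bounded by an absolute constant $r_0$. By continuity of $L'$, we conclude that $f>0$ and $f'<0$ on $[r_0,R]$.

\emph{Signs near the origin.} It remains to prove that $f'<0$ on $(0,r_0]$. Let $Z$ be $\sqrt d$ times one coordinate of a uniformly distributed point of $\mathbb S^{d-1}$. Differentiating $f=\widehat f$ gives
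\begin{equation}\label{smallr}
-f'(r)=\frac{4\pi^2r}d\int_{\R^d}f(x)|x|^2\,\Omega\Big(\frac{r|x|}{\sqrt d}\Big)dx,\qquad
\Omega(\xi):=\mathbb E\Big[Z^2\,\frac{\sin2\pi\xi Z}{2\pi\xi Z}\Big].
\end{equation}
We have $|\Omega|\le1$. As $d\to\infty$, the variable $Z$ tends in law to a standard normal and $\mathbb EZ^4\le3$, so $\Omega(\xi)\to e^{-2\pi^2\xi^2}$ locally uniformly. Since $R\le\sqrt d$, the factor $\Omega$ in \eqref{smallr} is at least an absolute constant $c_0>0$ when $r\le r_0$ and $|x|\le R$. The convexity of $L$, together with \eqref{fpoint} and \eqref{tail}, gives
\begin{align*}
\int_{\R^d}f(x)|x|^2dx&=\frac{M(d+2)}{M(d)}\ge e^{2L'(d)}\ge\frac d{11},\\
\int_{|x|\le r_0}|f(x)||x|^2dx&\le d\,r_0^4\,\frac{M(d-2)}{M(d)}\le d\,r_0^4e^{-2L'(d-2)}=O(1),\\
\int_{|x|\ge R}|f(x)||x|^2dx&\le d^{-49}\,\frac{M(d+b)}{M(d)}R^{2-b}\le d^{-49}R^2=O(1).
\end{align*}
As $f>0$ on $[r_0,R]$, the integral in \eqref{smallr} is at least $c_0d/11-O(1)>0$.
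\end{proof}

Beyond $R$ we have no information on the sign of $f$. To compensate for this, we introduce
\[
U(r):=\int_0^1f(tr)\,t^{d+b-1}dt,\qquad W(r):=\int_1^\infty f(tr)\,t^{-b-1}dt,\qquad P:=W-\frac Ud .
\]
These functions are bounded, continuous and integrable on $\R^d$. We have $U(0)=1/(d+b)$ and $W(0)=1/b$. Since $\widehat f=f$, we also have $\widehat U=W$ and $\widehat W=U$. Put $\eta:=d^{-40}$ and
\[
\Psi(r):=r^{d+b}U(r)=\int_0^rf(t)t^{d+b-1}dt .
\]

\begin{lemma}\label{lemU}
The function $U$ is positive and nonincreasing, and $\Psi(r')\ge(1-\eta)\Psi(r)$ whenever $r'\ge r$. Moreover,
\[
f-P\ge\frac U{2d}\ \text{ and }\ \widehat P\ge\frac U2\ \text{ everywhere},\qquad P\le0\ \text{ on }[R,\infty).
\]
\end{lemma}

\begin{proof}
The function $\Psi$ increases on $[0,R]$ and tends to $m$ at infinity. By \eqref{tail}, $|\Psi-m|\le d^{-49}m$ on $[R,\infty)$. This proves that $U>0$ and the assertion about $\Psi$. With \eqref{tail}, it also gives
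\begin{equation}\label{outside}
|f|\le\eta U,\qquad b|W|\le\eta U\qquad\text{on }[R,\infty).
\end{equation}
In particular $P\le0$ there. The inequality $f\le(d+b)U$ holds on $[0,R]$ because $f$ decreases there, and on $[R,\infty)$ by \eqref{outside}. Thus $rU'=f-(d+b)U\le0$. For $0<r\le R$,
\[
bW(r)=b\int_1^{R/r}f(tr)t^{-b-1}dt+(r/R)^b\,bW(R)\le f(r)+\eta U(r).
\]
Together with \eqref{outside}, this shows that $bW\le f+2\eta U$ everywhere, and the right side is positive. Hence $W\le f+2\eta U$, which gives $f-P\ge U/2d$. Also $W\le(d+b+2\eta)U/b\le dU/2$, which gives $\widehat P=U-W/d\ge U/2$.
\end{proof}

For a radial function $\chi$ and $v\in\R$, write $\chi_v(r):=\chi(e^{-v}r)$. Its Fourier transform is $e^{dv}(\widehat\chi)_{-v}$. The next lemma allows us to cut a mixture of dilates of $f$ without losing positivity.

\begin{lemma}\label{lemcut}
Let $g$ be positive, continuous and integrable on $\R$, and let $I=[v_0,v_0+1/d]$. If $e^{dv}g(v)$ is nondecreasing on $(-\infty,v_0+1/d]$, then
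\[
\int_{-\infty}^{v_0}f_v\,g(v)\,dv+\frac12\int_I(f-P)_v\,g(v)\,dv\ge0\qquad\text{on }\R^d .
\]
\end{lemma}

\begin{proof}
Fix $r>0$. The function $\Xi(v):=e^{(d+b)v}g(v)$ is nondecreasing on $(-\infty,v_0]$ and tends to $0$ at $-\infty$. By Fubini's theorem and Lemma~\ref{lemU},
\begin{align*}
\int_{-\infty}^{v_0}f_v(r)g(v)\,dv&=r^{-d-b}\int_{-\infty}^{v_0}\big(\Psi(re^{-v})-\Psi(re^{-v_0})\big)\,d\Xi(v)\\
&\ge-\eta\,r^{-d-b}\,\Psi(re^{-v_0})\,\Xi(v_0)=-\eta\,g(v_0)U_{v_0}(r).
\end{align*}
On $I$ we have $g(v)\ge g(v_0)/e$ and $(f-P)_v\ge U_v/2d\ge U_{v_0}/2d$. So the second term is at least $g(v_0)U_{v_0}(r)/(4ed^2)$, and $1/(4ed^2)>\eta$.
\end{proof}

We now show that Gaussians are such mixtures. The argument is the classical construction of P\'olya frequency functions from exponential laws. For $\alpha>0$, put
\[
\ell(z):=\frac z2\log\frac\pi\alpha+h(z).
\]
Thus $e^{\ell(d)}=\widehat G_\alpha(0)$. From \eqref{hdef} we get
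\begin{equation}\label{ellvar}
0<\ell''(u)\le\frac1{2T}+\frac1{T^2}\le\frac1{2d},\qquad0\le u\le d .
\end{equation}

\begin{lemma}\label{lemmix}
There is a positive, continuous, log-concave probability density $g$ on $\R$ such that $\int e^{zv}g(v)\,dv=e^{\ell(z)}$ for $0\le\re z\le d$, and
\begin{equation}\label{mixture}
G_\alpha=\int_\R f_v\,g(v)\,dv .
\end{equation}
The density $g$ is nonincreasing on $[\ell'(0)+6/\sqrt d,\infty)$. The density $g^*(v):=e^{dv-\ell(d)}g(v)$ attains its maximum at a point $v^*$ with $|v^*-\ell'(d)|\le6/\sqrt d$. It is nondecreasing on $(-\infty,v^*]$, and $g^*(v^*)\ge1$.
\end{lemma}

\begin{proof}
Because $n$ is an integer,
\[
\frac1{(1-x)(1+x^n)}=\sum_{k\ge0}\sum_{j=0}^{n-1}x^{j+2nk},\qquad|x|<1.
\]
Taking $x=e^{-2a}$ gives $e^{-Ta}\varphi(a)/\cosh na=(2/a)\sum_\nu e^{-\nu a}$, where $\nu$ runs over the numbers $T+n+2j+4nk$ with $0\le j<n$ and $k\ge0$. Evaluating \eqref{hdef} term by term by Frullani's formula, we find
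\[
e^{h(z)}=\prod_\nu\frac{\nu^2-d^2/4}{\nu^2-(z-d/2)^2}.
\]
Each factor is the moment generating function of the log-concave probability density proportional to $e^{-\nu|v|-dv/2}$. Take independent random variables with these densities. Their means and variances are summable, so their sum converges almost surely. The partial sums have moment generating functions that are uniformly bounded on a neighborhood of $[0,d]$, so the sum has moment generating function $e^{h}$. Its law is log-concave, since log-concavity is preserved by convolution and by weak limits. It has a positive continuous density, since the first summand has a bounded one. Translating by $\frac12\log(\pi/\alpha)$ gives $g$. By Fubini's theorem,
\[
\int_\R f_v(r)g(v)\,dv=\frac1{2\pi i}\int_{\re z=d/2}M_0(z)\Big(\frac\pi\alpha\Big)^{z/2}r^{-z}dz=e^{-\alpha r^2}.
\]

The log-concave densities $g$ and $g^*$ have means $\ell'(0)$ and $\ell'(d)$, and by \eqref{ellvar} their variances are at most $1/d$. Each therefore gives mass at least $3/4$ to the interval of length $4/\sqrt d$ centered at its mean. So its maximum is at least $3\sqrt d/16\ge1$. If a maximum point were farther than $6/\sqrt d$ from the mean, then by monotonicity an adjacent interval of the same length would also have mass at least $3/4$, which is impossible.
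\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{universal}(i)}]
By scaling we may take $\rho=1$. Put $r_*:=\varrho e^{2\epsilon}$. By \eqref{radii}, $r_*\sim\sqrt d/\pi$ and $r_*\le e^{5\epsilon}\sqrt d/\pi\le r_d^+$. It suffices to find, for each $\alpha>0$, an auxiliary function $F$ for $G_\alpha$ such that
\begin{equation}\label{goal}
\widehat F(0)-F(0)\ge\int_{|x|>r_*}G_\alpha\,dx .
\end{equation}
Indeed, by taking linear combinations we then obtain the theorem for finite positive combinations of Gaussians. A general $p$ is an increasing limit of these (truncate $\mu$ and round $\alpha$ up to a dyadic grid), and monotone convergence applies.

Write $G=G_\alpha$ and
\[
\lambda:=\ell'(d)=\tfrac12\log(\pi/\alpha)+h'(d),\qquad\text{so that}\qquad\sqrt{d/2\alpha}=\varrho e^\lambda .
\]
Under the probability measure $G\,dx/\widehat G(0)$, the variable $\xi:=\log(\sqrt{d/2\alpha}/|x|)$ has density
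\begin{equation}\label{xi}
c_d\exp\Big(-\frac d2\big(e^{-2\xi}-1+2\xi\big)\Big),\qquad c_d:=\frac{2(d/2e)^{d/2}}{\Gamma(d/2)}\sim\sqrt{d/\pi}.
\end{equation}
This density is at least $c_de^{-d\xi^2}$ for $\xi\ge0$, and at most $c_de^{-d\xi^2}$ for $\xi\le0$. The condition $|x|\le r_*$ means $\xi\ge\lambda-2\epsilon$.

Let $\alpha_0$ be the value of $\alpha$ for which $\lambda=\epsilon$. By \eqref{wallis}, $\alpha_0\to\pi^2/2$. For $5/2\le\alpha\le\alpha_0$, the same estimate gives
\[
\epsilon\le\lambda\le\tfrac12\log(\pi^2/5)+o(1)<\tfrac25,\qquad\ell'(0)\le\tfrac12\log(4/5)+o(1).
\]
In this range, Lemma~\ref{lemmix} therefore shows that
\begin{equation}\label{mono}
g\text{ is nonincreasing on }[0,\infty),\qquad v^*\ge\epsilon/2+1/d .
\end{equation}

\emph{Case 1: $\alpha\le5/2$.} Take $F=G$. Then \eqref{goal} says that $\int_{|x|\le r_*}G\,dx\ge1$. This holds because
\[
\frac1d\log\big(e^{-5r_*^2/2}\vol\B(r_*)\big)\to\frac12\log\frac{2e}\pi-\frac5{2\pi^2}=0.020\ldots>0 .
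\]

\emph{Case 2: $5/2\le\alpha\le\alpha_0$.} Let $I=[0,1/d]$ and $D:=U-W$. Then $\widehat D=-D$, $|D(0)|\le1$ and $f+D\ge f-P$. By \eqref{mixture}, $G=K+F$, where
\begin{align*}
K&:=\int_{-\infty}^0f_v\,g(v)\,dv+\frac12\int_I(f+D)_v\,g(v)\,dv,\\
F&:=\int_{1/d}^\infty f_v\,g(v)\,dv+\frac12\int_I(f-D)_v\,g(v)\,dv .
\end{align*}
Both functions are continuous and integrable, because $\int(1+e^{dv})g(v)\,dv<\infty$. By \eqref{mono} and Lemma~\ref{lemcut}, $K\ge0$, so $F\le G$. With $\tilde g(v):=e^{-dv}g(-v)$, we have
\[
\widehat F=\int_{-\infty}^{-1/d}f_v\,\tilde g(v)\,dv+\frac12\int_{-1/d}^0(f+D)_v\,\tilde g(v)\,dv .
\]
The function $e^{dv}\tilde g(v)=g(-v)$ is nondecreasing on $(-\infty,0]$ by \eqref{mono}. A second application of Lemma~\ref{lemcut} gives $\widehat F\ge0$. Hence $F$ is an auxiliary function.

Since $\widehat F(0)-F(0)=\widehat G(0)-\widehat K(0)-F(0)$, we must show that $\widehat K(0)+F(0)\le\int_{|x|\le r_*}G\,dx$. For every $u\in[0,d]$,
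\[
\widehat K(0)+F(0)\le\int_{-\infty}^{1/d}e^{dv}g(v)\,dv+\int_0^\infty g(v)\,dv\le(e+1)e^{\ell(u)}.
\]
Choose $u=d(1-2\lambda)$. By \eqref{ellvar}, $\ell(u)\le\ell(d)-2d\lambda^2+d\lambda^2$, so
\[
\widehat K(0)+F(0)\le4e^{-d\lambda^2}\widehat G(0).
\]
On the other hand, let $\xi_0:=\max(\lambda-2\epsilon,0)\le2/5$. Integrating \eqref{xi} over $[\xi_0,\xi_0+1/d]$ gives
\[
\int_{|x|\le r_*}G\,dx\ge\frac1{3d}\,e^{-d\xi_0^2}\,\widehat G(0).
\]
Since $\lambda^2-\xi_0^2\ge\epsilon^2$ and $e^{d\epsilon^2}\ge12d$, we obtain \eqref{goal}.

\emph{Case 3: $\alpha\ge\alpha_0$.} First let $\alpha=\alpha_0$. We construct a second auxiliary function, which is nonpositive outside $\B(r_*)$. Let $I=[v^*-1/d,v^*]$ and
\[
F:=\int_IP_v\,g(v)\,dv .
\]
By Lemma~\ref{lemU}, $\widehat F\ge0$, and $F(r)\le0$ for $r\ge Re^{v^*}$. Note that
\[
Re^{v^*}\le\varrho\exp\big(\epsilon+O(\epsilon^2)+6/\sqrt d\,\big)\le r_* .
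\]
For $r\le Re^{v^*}$, we write
\[
G-F=\Big[\int_{-\infty}^{v^*-1/d}f_v\,g(v)\,dv+\int_I(f-P)_v\,g(v)\,dv\Big]+\int_{v^*}^\infty f_v\,g(v)\,dv .
\]
The bracket is nonnegative by Lemma~\ref{lemcut} and because $f\ge P$. The last integral is nonnegative because $f>0$ on $[0,R]$. So $F\le G$ everywhere.

We have $\widehat P(0)\ge1/4d$ and $P(0)\le1$. By \eqref{mono}, on $I$ we have $e^{dv}\ge e^{b/2}\ge8d$ and $g^*(v)\ge g^*(v^*)/e\ge1/e$. Therefore
\[
\widehat F(0)-F(0)\ge\frac1{8d}\int_Ie^{dv}g(v)\,dv\ge\frac{\widehat G(0)}{8ed^2}\ge e^{-d\epsilon^2}\widehat G(0)\ge\int_{|x|>r_*}G\,dx .
\]
The last step uses \eqref{xi} and the fact that $|x|>r_*$ now means $\xi<-\epsilon$.

For $\alpha>\alpha_0$, use $cF$ with $c:=e^{-(\alpha-\alpha_0)r_*^2}$. Inside $\B(r_*)$ we have $cF\le cG_{\alpha_0}\le G_\alpha$. Outside it we have $cF\le0$ and $G_\alpha\le cG_{\alpha_0}$. So $cF$ is an auxiliary function for $G_\alpha$ and satisfies \eqref{goal}.
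\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{universal}(ii)}]
Again let $\rho=1$, and now take $\beta=0$ in \eqref{hdef}. By Lemma~\ref{lemM}, $|M(d+it)|=1/\kappa_d$ and $L'(d)=\log(\sqrt d/\pi)+O(1/d)$. We claim that every radial $\chi$ with $\chi,\widehat\chi\in L^1(\R^d)$ satisfies
\begin{equation}\label{conc}
\int_{|x|\le r_d^-}|\chi|\,dx\le\frac{\mathcal N}{4d},\qquad\mathcal N:=\max\big(\|\chi\|_1,\|\widehat\chi\|_1\big).
\end{equation}
Convolving with a narrow Gaussian and multiplying by a wide one approximates both $\chi$ and $\widehat\chi$ in $L^1$. So we may assume that $\chi$ is a Schwartz function.

Let $M_\chi(z):=\int_0^\infty\chi(r)r^{z-1}dr$. The quotient $M_\chi/M_0$ continues to an entire function, and the formula for the Fourier transform of $|x|^{-z}$ reads
\[
M_\chi(z)/M_0(z)=M_{\widehat\chi}(d-z)/M_0(d-z).
\]
Thus $\Phi:=M_\chi/M$ is holomorphic near the strip $0\le\re z\le d$, and $\Phi(z)=M_{\widehat\chi}(d-z)/M(d-z)$. It follows that $|\Phi|\le\|\chi\|_1$ on $\re z=d$ and $|\Phi|\le\|\widehat\chi\|_1$ on $\re z=0$. In the strip, $zM_\chi(z)$ is bounded and $\re h(z)\le h(\re z)\le0$. By Stirling's formula, $\Phi$ therefore grows at most exponentially. The Phragm\'en--Lindel\"of theorem gives $|\Phi|\le\mathcal N$ throughout the strip.

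Let $w=d^{2/3}$ and $u=d-w$. Mellin inversion and \eqref{decay} give $|\chi(r)|\le\mathcal Nd\,M(u)r^{-u}$. By the convexity of $L$,
\[
\int_{|x|\le r}|\chi|\,dx\le\mathcal N\,\frac dw\,\frac{M(u)}{M(d)}\,r^w\le\mathcal Nd^{1/3}\big(re^{-L'(u)}\big)^w .
\]
By \eqref{derivs}, $L'(u)\ge\log(\sqrt d/\pi)-O(d^{-2/3})$. For $r=r_d^-$ the right side is therefore $O(\mathcal Nd^{-5/3})$, which proves \eqref{conc}.

Let $F$ be an auxiliary function for $p$. Averaging over the orthogonal group, we may assume that $F$ is radial. We may also assume that $\widehat F(0)\ge F(0)$, since otherwise there is nothing to prove. Put $Y:=\int\max(F,0)\,dx$. Then $\|\widehat F\|_1=F(0)\le\widehat F(0)\le Y$ and $\|F\|_1=2Y-\widehat F(0)\le2Y$. By \eqref{conc},
\[
Y\le\frac Y{2d}+\int_{|x|>r_d^-}p(|x|)\,dx .
\]
Since $\widehat F(0)-F(0)\le Y$, the result follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
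We have
\begin{equation}\label{rieszmix}
r^{-s}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-\alpha r^2}\alpha^{s/2-1}d\alpha .
\end{equation}
So \eqref{CLP} and Theorem~\ref{universal}(i) give $C_{s,d}\ge\int_{|x|>r_d^+}|x|^{-s}dx=B_{s,d}$.

For the comparison with $A_{s,d}$, let $\nu=d/2$. Let $\vartheta$ be the continuous argument of $J_\nu+iY_\nu$ on $(0,\infty)$ with $\vartheta(0+)=-\pi/2$, so that $\vartheta(z_i)=(i-\frac12)\pi$. We use the following classical facts \cite[\S13.74 and Chapter XV]{Watson}.
\begin{itemize}
\item The derivative $\vartheta'(z)=2/\big(\pi z(J_\nu(z)^2+Y_\nu(z)^2)\big)$ is increasing when $\nu>1/2$.
\item The first positive zero $z'$ of $Y_\nu$, where $\vartheta=0$, exceeds $\nu$.
\item We have $z_1\sim\nu$ as $\nu\to\infty$.
\end{itemize}
The Wronskian gives $J_{\nu+1}(z_i)Y_\nu(z_i)=2/(\pi z_i)$, whence $J_{\nu+1}(z_i)^{-2}=\pi z_i/(2\vartheta'(z_i))$. Thus
\[
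A_{s,d}=\kappa_d\gamma_d^{s-d}\sum_{i=1}^\infty z_i^{d-s-1}\frac\pi{\vartheta'(z_i)} .
\]
Since $\vartheta'$ increases, $\pi/\vartheta'(z_i)\le z_i-z_{i-1}$ for $i\ge2$, and $\pi/\vartheta'(z_1)\le2(z_1-z')\le z_1-z_0$, where $z_0:=2\nu-z_1\sim d/2$. Comparing the sum with an integral, we get
\[
A_{s,d}\le\frac{\kappa_d}{s-d}\Big(\frac{z_0}{\gamma_d}\Big)^{d-s},\qquad\text{that is,}\qquad
\frac{B_{s,d}}{A_{s,d}}\ge\Big(\frac{z_0}{\gamma_dr_d^+}\Big)^{s-d}.
\]
By Stirling's formula $\gamma_d\sim\sqrt{2\pi d/e}$, so $z_0/(\gamma_dr_d^+)\to\sqrt{\pi e/8}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{gauss}}]
Both radii in Theorem~\ref{universal} are of the form $r=(1+o(1))\sqrt d/\pi$.

Suppose that $\alpha<\pi^2/2$. Then $\sqrt{d/2\alpha}/r$ tends to a limit greater than $1$. By \eqref{xi}, the ball $\B(r)$ carries an exponentially small fraction of $\int G_\alpha\,dx$. This gives the lower bound in (i). For the upper bound, Siegel's mean value theorem \cite{Siegel} says that the average energy of a lattice of density $\rho$ is $\rho(\pi/\alpha)^{d/2}$.

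Suppose that $\alpha\ge\pi^2/2$. Then Laplace's method applied to \eqref{xi} gives
\[
\Big(\int_{|x|>r}G_\alpha\,dx\Big)^{1/d}\sim\big(\kappa_dr^de^{-\alpha r^2}\big)^{1/d}\to\sqrt{2e/\pi}\,e^{-\alpha/\pi^2}.
\]
The last assertion of (ii) is the inequality $xe^{1-x}<1$ for $x=2\alpha/\pi^2>1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{strict}}]
Fix $d\ge2$ and $s>d$. We show that equality in Theorem~\ref{hms} would produce large sets with too few distances. The final count is the one used by Iosevich, Katz and Pedersen \cite{IKP} to rule out orthogonal bases of exponentials on a ball.

We first locate the zeros of $G_\alpha-F_\alpha$, with $F_\alpha$ as in Theorem~\ref{bessel}. Let $S_k$ be a sum of $2k$ independent exponential variables with rates $y_1^2,y_1^2,\dots,y_k^2,y_k^2$. For $t\ge0$,
\[
e^{-\alpha t}-H_k(t)=\prod_{i\le k}\Big(1-\frac t{y_i^2}\Big)^2\;\mathbb E\big[e^{-t(\alpha-S_k)}\mathbf 1_{S_k\le\alpha}\big].
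\]
Indeed, as functions of $\alpha$, both sides have the Laplace transform
\[
x\mapsto\frac1{t+x}\prod_{i\le k}\Big(\frac{y_i^2-t}{y_i^2+x}\Big)^2 .
\]
Since $\sum y_i^{-2}<\infty$, the infinite sum $S_\infty$ has finite mean. It is at most $\alpha$ with positive probability: apply Markov's inequality to a far tail, and use the independence of the remaining terms. Letting $k\to\infty$, we find
\begin{equation}\label{gap}
(G_\alpha-F_\alpha)(x)\ge\mathbb P(S_\infty\le\alpha)\,e^{-\alpha|x|^2}\prod_{i\ge1}\Big(1-\frac{|x|^2}{y_i^2}\Big)^2 .
\end{equation}
The right side is positive unless $|x|$ is one of the $y_i$.

Suppose that $C_{s,d}=A_{s,d}$. Let $X_N$ be the minimizers used in \eqref{CLP}, and put
\[
e_N(\alpha):=\frac1N\sum_{x,y\in X_N,\ x\ne y}G_\alpha(x-y).
\]
By Proposition~\ref{LPprop}, $\liminf e_N(\alpha)\ge\sum_i\omega_ie^{-\alpha y_i^2}$ for every $\alpha$. Integrate against the measure in \eqref{rieszmix}. By Fatou's lemma the left side gives at most $C_{s,d}$, while the right side gives $A_{s,d}$. So equality holds for some $\alpha$. For this $\alpha$, Proposition~\ref{LPprop} shows that along a subsequence
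\begin{equation}\label{slack}
\frac1N\sum_{x,y\in X_N,\ x\ne y}(G_\alpha-F_\alpha)(x-y)\to0 .
\end{equation}

Fix $k\ge2$ and tile $\R^d$ by cubes of volume $2k$. The ball of volume $N$ meets $(1+o(1))N/2k$ of them. In each cube, split the points of $X_N$ into groups of $k$, leaving fewer than $k$ over. For large $N$ this produces at least $N/3k$ disjoint groups. By \eqref{slack}, we can select one group for each $N$ in the subsequence so that its sum of $G_\alpha-F_\alpha$ over pairs tends to $0$. Translate these groups into a fixed cube and pass to a limit. By \eqref{gap}, we obtain $k$ distinct points in a cube of volume $2k$, all of whose mutual distances belong to $\{y_i\}$.

As $y_i$ grows linearly in $i$, these points determine only $O_d(k^{1/d})$ distances. However, for each $d\ge2$ there are $c>0$ and $\delta>0$ such that any $k\geq2$ points of $\R^d$ determine at least $ck^{1/d+\delta}$ distances; see \cite{Moser} for $d=2$ and \cite{SV} for $d\ge3$. For large $k$ this is a contradiction.
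\end{proof}

\section{Numerics}\label{secnum}

Fix $\sigma>0$ and consider the normalized constant
\[
\big(\sigma\,C_{d+\sigma,d}/\kappa_d\big)^{1/\sigma}\sqrt d\qquad\text{as }d\to\infty .
\]
The results of \cite{CdCI,HMS} place its limit points between $\sqrt{8\pi/e}=3.040\ldots$ and $\sqrt{2\pi e}=4.132\ldots$. Theorem~\ref{main} raises the lower endpoint to $\pi=3.141\ldots$. By Theorem~\ref{universal}(ii), this is the exact limit for the linear programming bound.

For the Gaussian potential with $\alpha\ge4\pi/e$, the lower bound of \cite{CdCI} has $d$-th root tending to $\frac12e^{1-\alpha e/8\pi}$. Corollary~\ref{gauss} improves this rate for every $\alpha>4\pi/e$. Table~\ref{tab} gives some values, together with the upper bound $\sqrt{\pi/\alpha}$ from random lattices.

\begin{table}[h]
\centering
\caption{Limits of the $d$-th roots of bounds on the minimal Gaussian energy}\label{tab}
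\begin{tabular}{|c|c|c|c|}
\hline
$\alpha$ & Lower bound of \cite{CdCI} & Corollary \ref{gauss} & Upper bound\\
\hline
4.8 & 0.8087 & 0.8090 & 0.8090\\
6 & 0.7103 & 0.7163 & 0.7236\\
8 & 0.5721 & 0.5849 & 0.6267\\
\hline
\end{tabular}
\end{table}

Finally, let $\Delta_d$ be the maximal sphere packing density in $\R^d$. By \cite{BHS07}, $C_{s,d}^{1/s}\to\frac12(\vol\B(1)/\Delta_d)^{1/d}$ as $s\to\infty$. For $d\ge d_0$, Theorem~\ref{main} therefore yields
\[
\Delta_d\le\vol\B(r_d^+/2)=\Big(\frac e{2\pi}\Big)^{d/2}\exp\Big(O\big(d^{2/3}(\log d)^{1/3}\big)\Big).
\]
This recovers the exponent of \cite{OAI1}, with a rate for the error term; it does not improve that exponent. The asymptotics of the minimal Gaussian energy for $\pi^2/2<\alpha\le\pi e$ remain open. By Corollary~\ref{gauss}(ii), a proof that random lattices are optimal there would have to go beyond linear programming.

\end{document}
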